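\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Moser's problem for non-convex regions]
{Moser's lattice point problem for non-convex regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lattice points, discrepancy, Moser's problem, Steinhaus problem, anisotropic quadratic forms}
\subjclass{11P21, 11K38, 52C05, 42B10}

\begin{abstract}
We show that the exponent $1/4$ of the circle problem is not the limit of accuracy with which a planar region, placed in an arbitrary position, can count lattice points. For every $x\ge 2$ there is a simple polygon of area $x$, every congruent copy of which contains
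$$x+O\bigl(x^{1/6}(\log x)^2\bigr)$$
points of $\Z^2$. Every large disc has an error of order at least $x^{1/4}$, and so does every measurable set once dilations are allowed. The result holds for all rational planar lattices. In three dimensions the same method lowers the exponent from $1/3$ to $1/4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\R^d$ be a lattice of determinant one, and let $\Lambda^*$ be its dual. We call $\Lambda$ \emph{rational} if some positive multiple of its Gram matrix has integer entries. The square, hexagonal and cubic lattices are examples. By a \emph{copy} of $\Lambda$ we mean a set $\Lambda'=\rho\Lambda+y_0$ with $\rho\in O(d)$ and $y_0\in\R^d$. We write $|E|$ for Lebesgue measure, $\|\cdot\|$ for the Euclidean norm, and $\widehat f(\xi)=\int f(y)e^{-2\pi i\xi\cdot y}\,dy$. The letters $c$, $C$ and all implied constants depend on $\Lambda$ only.

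The discrepancy of a set $E$ of finite measure under rigid motions is
$$\Delta(E):=\sup_{\Lambda'}\bigl|\#(E\cap\Lambda')-|E|\bigr|,$$
where $\Lambda'$ runs over all copies of $\Lambda$. We ask how small $\Delta(E)$ can be when $|E|=x$ is large.

For $\Lambda=\Z^2$ the question goes back to L.~Moser \cite{Mo}. In 1959 he asked whether every convex region of area $x$ can be placed so as to cover at least $x+f(x)$ lattice points, with $f(x)\to\infty$. Beck \cite{Be88} proved this, with $f(x)\ge x^{1/9}$ for large $x$. Upper bounds come from exhibiting a good region, and the classical candidate is the disc $B$ of area $x$. Huxley's theorem \cite{Hu} gives
\begin{equation}\label{1-1}
\Delta(B)=O_\varepsilon\bigl(x^{131/416+\varepsilon}\bigr),\qquad \tfrac{131}{416}=0.3149\ldots;
\end{equation}
see \cite{LY} for a small improvement when the centre is a lattice point. We know of no region, convex or not, for which a better exponent than that of \eqref{1-1} has been published.

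The conjectured exponent for the disc is $1/4$. This is the order of the root mean square error found by Kendall \cite{Ke}, and no large disc does better. Indeed, Poisson's formula gives $\Delta(B)\ge|\widehat{\one_B}(\xi)|$ for $\xi\in\Z^2\setminus\{0\}$. Taking $\|\xi\|=1$ and $\|\xi\|=2$ and using the asymptotics of the Bessel function $J_1$, one finds
\begin{equation}\label{1-2}
\Delta(B)\ge c\,x^{1/4}.
\end{equation}
The same exponent appears in the lower bounds of Beck \cite{Be87} and Montgomery \cite[Chapter 6]{Mon} for families of similar convex sets. Moreover, if dilations by factors in $[1,2]$ are allowed, an error of order $x^{1/4}$ occurs for \emph{every} measurable set, by the isoperimetric inequality (Proposition \ref{prop-4} below).

All this leads to the question whether $1/4$ is also the best exponent for congruent copies of an arbitrary region. Our main result answers it in the negative.

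\begin{thm}\label{main}
Let $d=2$ or $d=3$, and let $\Lambda\subset\R^d$ be a rational lattice of determinant one. For every $x\ge2$ there is a polyhedron $E\subset\R^d$ such that:
\begin{enumerate}
\item[\rm(i)] $E$ is homeomorphic to a closed ball, $|E|=x$, and the diameter of $E$ is at most $Cx^{2/(d+1)}$;
\item[\rm(ii)] $\displaystyle \Delta(E)\le C\,x^{\frac{d-1}{2(d+1)}}(\log x)^2$.
\end{enumerate}
\end{thm}

For the square lattice the theorem reads as follows.

\begin{cor}\label{cor-1}
For every $x\ge2$ there is a simple polygon $E$ of area $x$ such that every congruent copy $E'$ of $E$ satisfies
\begin{equation}\label{1-3}
\bigl|\#(E'\cap\Z^2)-x\bigr|\le C\,x^{1/6}(\log x)^2 .
\end{equation}
In particular, if Moser's problem is posed for all simple polygons, then $f(x)\le Cx^{1/6}(\log x)^2$.
\end{cor}

We add some comments on the method and on the scope of the result.

\begin{rem}
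The polygon of Corollary \ref{cor-1} is a small random modification of a chain of about $x^{2/3}$ disjoint thin lenses. Each lens is the intersection of two discs with fixed centres. The two radii have a constant sum and run through arithmetic progressions of difference $1/\sqrt3$. The arithmetic input is that $k_1^2+k_2^2=3j^2$ has no non-zero integer solution.
\end{rem}

\begin{rem}
Lattices whose duals stay away from the zero set of a form are a classical tool. For the form $\xi_1\cdots\xi_d$ they were used by Frolov \cite{Fr} in numerical integration and by Skriganov \cite{Sk} for counting points in boxes. The two-dimensional case is discussed in Lorentzian terms in \cite{SA}. Here we use such a lattice in one extra dimension, and return to $\R^d$ by a Lorentz transformation followed by a projection. The random choice in Section 3 follows the usual probabilistic method for upper bounds in discrepancy theory; see \cite{BC}.
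\end{rem}

\begin{rem}
We prove no matching lower bound. In particular, we do not decide whether $1/6$ is optimal, or whether $f(x)\to\infty$ for arbitrary regions. For $d=3$ the exponent in Theorem \ref{main} is $1/4$, while the analogue of \eqref{1-2} for balls has exponent $1/3$. The proof does not extend to $d\ge4$, because every indefinite rational quadratic form in five or more variables has a non-trivial rational zero.
\end{rem}

In Section 2 we construct a function $0\le f\le1$ whose sum over every copy of $\Lambda$ is $x+O(1)$, and which is very close to being an indicator function. In Section 3 we round $f$ to a set and prove Theorem \ref{main}. Section 4 contains applications to lattice point coverings and to the role of dilations in discrepancy bounds.

\section{A family of almost tiling functions}

From now on $d\in\{2,3\}$ and $\Lambda$ is rational. The only arithmetic that we need is the following consequence of the classical theory of quadratic forms.

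\begin{lem}\label{lem-gap}
There are $\alpha,\kappa>0$ such that
\begin{equation}\label{2-1}
\bigl|\tau^2-\|\xi\|^2\bigr|\ge\kappa\qquad\text{for all non-zero }(\xi,\tau)\in\Lambda^*\times\alpha^{-1}\Z .
\end{equation}
\end{lem}

\begin{proof}
The dual lattice is rational too. Choose $\kappa>0$ so that $q(\xi):=\|\xi\|^2/\kappa$ takes integer values on $\Lambda^*$. Suppose that $m$ is a positive integer which $q$ does not represent over $\Q$, and put $\alpha=(\kappa m)^{-1/2}$. For $\tau=j/\alpha$ we have
$$\tau^2-\|\xi\|^2=\kappa\bigl(mj^2-q(\xi)\bigr).$$
The integer in brackets vanishes only if $j=0$ and $\xi=0$, which gives \eqref{2-1}. For $\Z^2$ one can take $\kappa=1$, $m=3$, and for $\Z^3$ one can take $\kappa=1$, $m=7$.

To find $m$ in general, we may add a square to $q$ and assume that $q$ is a positive definite ternary form. Let $D$ be its discriminant and $\epsilon_v$ its Hasse invariant at the place $v$. The sign $(-1,-D)_v\,\epsilon_v$ equals $-1$ at $v=\infty$. By the product formula for the Hilbert symbol, it equals $-1$ at some prime $p$ as well. For this $p$, the form $q$ does not represent $-D$ over $\Q_p$ \cite[Chapter IV, Corollary to Theorem 6]{Se}. The square class of $-D$ in $\Q_p$ is open and meets $\Z_p$, so it contains a positive integer $m$.
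\end{proof}

We write points of $\R^{d+1}$ as $z=(y,t)$ with $y\in\R^d$, and set
$$Q(y,t):=t^2-\|y\|^2,\qquad \Box:=\partial_t^2-\partial_{y_1}^2-\dots-\partial_{y_d}^2 .$$
Call a lattice $L\subset\R^{d+1}$ \emph{admissible} if $\det L=\alpha$ and $|Q(\zeta)|\ge\kappa$ for all $\zeta\in L^*\setminus\{0\}$. By \eqref{2-1}, the lattice $\rho\Lambda\times\alpha\Z$ is admissible for every $\rho\in O(d)$.

If a linear map $A$ preserves $Q$, then $|\det A|=1$ and the inverse transpose of $A$ also preserves $Q$. Hence $AL$ is admissible whenever $L$ is. Since $\|\zeta\|^2\ge|Q(\zeta)|$, the points of $L^*$ are $\sqrt\kappa$-separated. As $d+1\le4$, it follows that
\begin{equation}\label{2-2}
\sum_{\zeta\in L^*\setminus\{0\}}\|\zeta\|^{-6}\le C
\end{equation}
uniformly over all admissible $L$.

Let $x$ be large, let $2\le W\le x$, and put
$$k:=\lceil4\log x\rceil,\qquad H:=3\cdot10^4\max\{1,\kappa^{-1}\}\,k^2 .$$
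We work in the double cone
$$D_W:=\{(y,t):\ \|y\|+|t|<W\},$$
and use the two functions
$$a:=(W-t)^2-\|y\|^2,\qquad b:=(W+t)^2-\|y\|^2 .$$
In $D_W$ we have $0<a,b<4W^2$, and $ab=0$ on the boundary of $D_W$. Therefore
$$K_W:=\{z\in D_W:\ ab\ge HW^2\}$$
is a compact subset of $D_W$, and
\begin{equation}\label{2-3}
\max\Bigl\{\frac1a,\ \frac1b,\ \frac{W^2}{ab}\Bigr\}\le\frac4H\qquad\text{on }K_W .
\end{equation}

\begin{defn}
A \emph{profile} is a function $\psi\in C^{2k+6}(\R)$ which vanishes on $(-\infty,0]$ and satisfies $\|\psi^{(r)}\|_\infty\le(12k)^r$ for $0\le r\le2k+6$. Given a profile, we set
$$F_\psi(z):=\psi\Bigl(\log\frac{ab}{HW^2}\Bigr)\quad\text{for }z\in D_W,$$
and $F_\psi(z):=0$ otherwise.
\end{defn}

The function $F_\psi$ belongs to $C^{2k+6}(\R^{d+1})$ and is supported in $K_W$. Its first derivatives may be large. Nevertheless all the powers $\Box^jF_\psi$ with $j\le k$ are under control, and this makes the sum of $F_\psi$ over any admissible lattice almost equal to its mean value.

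\begin{lem}\label{lem-quad}
If $x$ is large enough, then for every profile $\psi$, every admissible lattice $L$ and every $z_0\in\R^{d+1}$,
\begin{equation}\label{2-4}
\Bigl|\sum_{z\in L+z_0}F_\psi(z)-\frac1\alpha\int F_\psi\Bigr|\le1 .
\end{equation}
\end{lem}

\begin{proof}
Write $[f,g]:=\partial_tf\,\partial_tg-\nabla_yf\cdot\nabla_yg$. Direct differentiation gives
$$[a,a]=4a,\qquad[b,b]=4b,\qquad[a,b]=2a+2b-8W^2,$$
and $\Box a=\Box b=2d+2$. Put $u=\log a$ and $v=\log b$. By the chain rule, $\Box\bigl(g(u,v)\bigr)=(\mathcal Lg)(u,v)$ in $D_W$, where
\begin{equation}\label{2-5}
\begin{aligned}
\mathcal L={}&e^{-u}\bigl(4\partial_u^2+4\partial_u\partial_v+(2d-2)\partial_u\bigr)\\
&+e^{-v}\bigl(4\partial_v^2+4\partial_u\partial_v+(2d-2)\partial_v\bigr)
-16W^2e^{-u-v}\partial_u\partial_v .
\end{aligned}
\end{equation}

By a \emph{term of degree $n$ and order $r$} we mean a function
$$M(u,v)=e^{-iu}\,e^{-jv}\,(W^2e^{-u-v})^l\,(12k)^{-r}\,\psi^{(r)}\bigl(u+v-\log(HW^2)\bigr),$$
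where $i,j,l$ are non-negative integers with $i+j+l=n$. The \emph{weight} of a linear combination of terms is the sum of the absolute values of its coefficients.

If $n\le k$ and $r<2k+6$, then $\partial_uM$ and $\partial_vM$ are combinations of terms of degree $n$ and order at most $r+1$, of weight at most $k+12k=13k$. The absolute values of the numerical coefficients in \eqref{2-5} add up to at most $40$. Thus each application of $\mathcal L$ raises the degree by one, raises the order by at most two, and multiplies the weight by at most $40(13k)^2=6760k^2$.

It follows that $\Box^kF_\psi=h(u,v)$ in $D_W$, where $h$ is a combination of terms of degree $k$ and order at most $2k$, of weight at most $(6760k^2)^k$. Up to six further derivatives of $h$ cost a factor of at most $(13k)^6$ in the weight. By \eqref{2-3}, every term of degree $k$ is bounded by $(4/H)^k$ on $K_W$. The choice of $H$ ensures that $4\cdot6760k^2/H\le\kappa$.

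On $K_W$ we have $a,b\ge1$, so the derivatives of $u$ and $v$ of order $n$ with respect to $z$ are $O(W^n)$ for $1\le n\le6$. Another use of the chain rule now gives
$$\|\partial^\beta\Box^kF_\psi\|_\infty\le Ck^6W^6\kappa^k,\qquad|\beta|=6 .$$
Since $|D_W|\le CW^4$, integration by parts yields, for $|Q(\zeta)|\ge\kappa$,
$$|\widehat{F_\psi}(\zeta)|\le\frac{Ck^6W^{10}\kappa^k}{\|\zeta\|^6\,(4\pi^2|Q(\zeta)|)^k}
\le\frac{Ck^6}{x^2\,\|\zeta\|^6}.$$
Here we used $W\le x$ and $(4\pi^2)^k\ge e^{3k}\ge x^{12}$. By Poisson's formula and \eqref{2-2}, the left side of \eqref{2-4} is at most
$$\frac1\alpha\sum_{\zeta\in L^*\setminus\{0\}}|\widehat{F_\psi}(\zeta)|\le Ck^6x^{-2},$$
which is less than $1$ for large $x$.
\end{proof}

Next we measure the layer in which the smoothing takes place. The boundary of $D_W$ has area of order $W^d$, but the volume of the layer is much smaller.

\begin{lem}\label{lem-layer}
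The set $Z_W:=\{z\in D_W:\ ab\le eHW^2\}$ satisfies
$$|Z_W|\le CHW^{d-1}\log W .$$
\end{lem}

\begin{proof}
By symmetry we may assume that $t\ge0$. Put $r=\|y\|$, so that $r<W-t$. Then
\begin{align*}
ab&=(W-t-r)(W-t+r)(W+t-r)(W+t+r)\\
&\ge(W-t-r)\cdot2r\cdot(W-r)\cdot W .
\end{align*}
For fixed $y$, the values of $t\ge0$ with $(y,t)\in Z_W$ therefore lie in an interval of length at most $2HW/(r(W-r))$. They also lie in $[0,W-r]$. Hence
$$|Z_W|\le CHW\int_0^{W-1}\frac{r^{d-2}}{W-r}\,dr+CW^{d-1}\le CHW^{d-1}\log W .\qedhere$$
\end{proof}

We can now pass from $\R^{d+1}$ back to $\R^d$.

\begin{thm}\label{thm-f}
For every large $x$ there is a $C^1$ function $f:\R^d\to[0,1]$, supported in the ball $\|y\|\le Cx^{2/(d+1)}$ and satisfying $\|\nabla f\|\le x$, such that for every copy $\Lambda'$ of $\Lambda$:
\begin{enumerate}
\item[\rm(i)] $\displaystyle\Bigl|\sum_{y\in\Lambda'}f(y)-x\Bigr|\le1$;
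\item[\rm(ii)] $\displaystyle\sum_{y\in\Lambda'}f(y)\bigl(1-f(y)\bigr)\le C\,x^{\frac{d-1}{d+1}}(\log x)^3$.
\end{enumerate}
\end{thm}

\begin{proof}
We first choose a profile by the standard device of repeated convolution \cite[Section 1.3]{Ho}. Let $N=2k+7$, and let $\psi$ be the convolution of $\one_{[0,\infty)}$ with $N$ copies of $N\one_{[0,1/N]}$. Then $\psi\in C^{2k+6}(\R)$ and $0\le\psi\le1$. Moreover $\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[1,\infty)$, and
$$\|\psi^{(r)}\|_\infty\le(2N)^r\le(6k)^r,\qquad0\le r\le2k+6 .$$
Thus $\psi$ is a profile. By Leibniz's rule, so is $\psi(1-\psi)$. Lemma \ref{lem-quad} therefore applies both to $F:=F_\psi$ and to $F(1-F)$.

We have $F=1$ on $D_W\setminus Z_W$, so that
\begin{equation}\label{2-6}
|D_W|-|Z_W|\le\int F\le|D_W|,\qquad\int F(1-F)\le|Z_W| .
\end{equation}
The integral of $F$ depends continuously on $W$. It vanishes for $W=2$, because $K_2$ is empty, and it exceeds $\alpha x$ for $W=x$. Fix $W$ so that $\int F=\alpha x$. The volume $|D_W|$ is a constant multiple of $W^{d+1}$. Hence \eqref{2-6} and Lemma \ref{lem-layer} give
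\begin{equation}\label{2-7}
c\,x^{\frac1{d+1}}\le W\le C\,x^{\frac1{d+1}},\qquad\int F(1-F)\le C\,x^{\frac{d-1}{d+1}}(\log x)^3 .
\end{equation}

Choose $s>0$ with $\alpha\cosh s=2W$, and consider the Lorentz transformation
$$A(y,t):=(y_1\cosh s+t\sinh s,\ y_2,\dots,y_d,\ y_1\sinh s+t\cosh s).$$
It preserves $Q$, and both $A$ and $A^{-1}$ have norm at most $CW$. Define
$$f(y):=\sum_{j\in\Z}F\bigl(A(y,\alpha j)\bigr),\qquad y\in\R^d .$$
For fixed $y$, the last coordinates of the points $A(y,\alpha j)$ are spaced $2W$ apart. So at most one of these points lies in $D_W$. Consequently $0\le f\le1$, and
$$f(y)\bigl(1-f(y)\bigr)=\sum_{j\in\Z}\bigl(F(1-F)\bigr)\bigl(A(y,\alpha j)\bigr).$$
The function $f$ is supported in the ball $\|y\|\le CW^2$. Since $\|\nabla F\|\le CkW$, we also have $\|\nabla f\|\le CkW^2\le x$.

Finally, let $\Lambda'=\rho\Lambda+y_0$. The lattice $L:=A(\rho\Lambda\times\alpha\Z)$ is admissible. With $z_0:=A(y_0,0)$ we have
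$$\sum_{\Lambda'}f=\sum_{L+z_0}F,\qquad\sum_{\Lambda'}f(1-f)=\sum_{L+z_0}F(1-F).$$
Both assertions now follow from Lemma \ref{lem-quad}, the choice of $W$, and \eqref{2-7}.
\end{proof}

\section{Proof of Theorem \ref{main}}

For bounded $x$ a cube of volume $x$ will do, so we assume that $x$ is large. Let $f$ be the function of Theorem \ref{thm-f}, with $x-3$ in place of $x$. It is supported in the ball of radius $R:=Cx^{2/(d+1)}$ about the origin. Averaging (i) of Theorem \ref{thm-f} over the translates of $\Lambda$ gives
\begin{equation}\label{3-1}
x-4\le\int f\le x-2 .
\end{equation}

Every copy of $\Lambda$ has the form $g(\Lambda)$, where $g(y)=\rho(y+y_0)$, $\rho\in O(d)$, and $y_0$ lies in a fixed closed fundamental parallelepiped. These maps $g$ form a compact subset $\mathcal G$ of the space $\R^{d^2+d}$ of affine maps.

We shall round $f$ on the cells of a fine triangulation. Since the theorem concerns all positions of the lattice, we need a triangulation whose cell boundaries never carry many lattice points.

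\begin{lem}\label{lem-tri}
There is a triangulation $\mathcal T$ of a polyhedron lying between the balls of radii $R$ and $4R$ about the origin, with at most $Cx^{14}$ simplices, each of diameter at most $x^{-4}$, which has the following property. Let $\Sigma$ be the union of the boundaries of the $d$-simplices of $\mathcal T$. Then there is $\varepsilon>0$ such that every copy of $\Lambda$ has at most $n_0$ points within distance $\varepsilon$ of $\Sigma$, where $n_0$ depends only on $d$.
\end{lem}

\begin{proof}
Divide $[-2R,2R]^d$ into equal cubes of side between $x^{-4}/8$ and $x^{-4}/4$, and divide each cube into $d!$ simplices in the standard way. Move the vertices by independent random vectors, uniformly distributed in a very small ball. The result is a triangulation with the stated size and position. Each of its facets, that is, its $(d-1)$-simplices, shares a vertex with a bounded number of other facets. Each facet contains at most one point of any copy of $\Lambda$.

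Put $n=d^2+d+1$. If $n_0=n_0(d)$ is large enough and $g(\Lambda)$ has more than $n_0$ points on $\Sigma$, then there are $n$ facets with pairwise disjoint vertex sets, spanning hyperplanes $\Pi_1,\dots,\Pi_n$, and points $\lambda_1,\dots,\lambda_n\in\Lambda$ such that
\begin{equation}\label{3-2}
g(\lambda_i)\in\Pi_i,\qquad1\le i\le n .
\end{equation}
Fix the facets and the points $\lambda_i$. The random hyperplanes $\Pi_i$ are independent, and each has an absolutely continuous law on the $d$-dimensional manifold of hyperplanes. The $n$-tuples of hyperplanes satisfying \eqref{3-2} for some affine map $g$ are smoothly parametrized by $g$ and $n$ unit normals. The number of parameters is
$$d^2+d+n(d-1)=nd-1,$$
so these $n$-tuples form a null set. There are only countably many choices of facets and points. Hence, almost surely, every copy of $\Lambda$ has at most $n_0$ points on $\Sigma$. Fix such a triangulation.

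Suppose that no suitable $\varepsilon$ exists. Then there are $g_\nu\in\mathcal G$, each mapping $n_0+1$ points of $\Lambda$ to within $1/\nu$ of $\Sigma$. These points belong to a fixed finite set. Along a subsequence they do not depend on $\nu$, and $g_\nu\to g\in\mathcal G$. Then $g(\Lambda)$ has $n_0+1$ points on $\Sigma$, a contradiction.
\end{proof}

The rest of the proof has two steps.

\medskip
{\it Step 1. Random selection of simplices.}
For each $d$-simplex $S$ of $\mathcal T$, let $p_S$ be the value of $f$ at its barycentre. Let $X_S$ be independent random variables, equal to $1$ with probability $p_S$ and to $0$ otherwise. Note that $|f-p_S|\le x^{-3}$ on $S$.

For a copy $\Lambda'$, let $\mathcal S(\Lambda')$ be the family of those $S$ whose interior contains a point of $\Lambda'$. This point is unique. The copy $\Lambda'$ has $O(x^2)$ points in the ball of radius $4R$, and at most $n_0$ of them lie on $\Sigma$. Theorem \ref{thm-f} therefore gives
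\begin{equation}\label{3-3}
\sum_{S\in\mathcal S(\Lambda')}p_S=x+O(1),\qquad
\sum_{S\in\mathcal S(\Lambda')}p_S(1-p_S)\le\sigma^2,
\end{equation}
where $\sigma^2:=Cx^{\frac{d-1}{d+1}}(\log x)^3$. Put $U:=25\sigma\sqrt{\log x}$, so that $U\le\sigma^2$ for large $x$. By Bernstein's inequality,
\begin{equation}\label{3-4}
\mathbb P\Bigl(\Bigl|\sum_{S\in\mathcal S(\Lambda')}(X_S-p_S)\Bigr|>U\Bigr)
\le2\exp\Bigl(-\frac{U^2}{2\sigma^2+2U/3}\Bigr)\le2x^{-234}.
\end{equation}

We next count the families that occur. For $g\in\mathcal G$, the family $\mathcal S(g(\Lambda))$ is determined by the signs of the numbers $\ell(g(\lambda))$. Here $\ell$ runs over affine functions defining the hyperplanes of the facets, and $\lambda$ runs over the points of $\Lambda$ with $\|\lambda\|\le5R$. These are $O(x^{16})$ affine functions of $g$, and $g$ ranges in a space of dimension at most $12$. An arrangement of $M$ hyperplanes in $\R^{12}$ has $O(M^{12})$ faces of all dimensions \cite[Chapter 6]{Ma}. So there are at most $x^{200}$ different families $\mathcal S(\Lambda')$. By \eqref{3-3} and \eqref{3-4}, with probability $1-o(1)$ we have
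\begin{equation}\label{3-5}
\Bigl|\sum_{S\in\mathcal S(\Lambda')}X_S-x\Bigr|\le C\,x^{\frac{d-1}{2(d+1)}}(\log x)^2
\qquad\text{for all }\Lambda' .
\end{equation}

The volume $\sum_SX_S|S|$ has mean $\int f+o(1)$, and its variance is at most $\sum_S|S|^2=o(1)$. By \eqref{3-1} and Chebyshev's inequality, with probability $1-o(1)$ we also have
\begin{equation}\label{3-6}
x-5\le\sum_SX_S|S|\le x-1 .
\end{equation}
Fix an outcome satisfying \eqref{3-5} and \eqref{3-6}. Let $E_0$ be the union of the simplices with $X_S=1$.

\medskip
{\it Step 2. Adjusting the topology and the volume.}
Shrink every selected simplex about its barycentre, so slightly that the removed parts lie within $\varepsilon/2$ of $\Sigma$ and have total volume at most $1$. Join one vertex of each shrunken simplex by a segment to the corresponding vertex of the original simplex. Add a spanning tree of the graph formed by the edges of $\mathcal T$.

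Let $w$ be a vertex of $\mathcal T$ with the largest first coordinate. Add the segment $[w,w+e_1]$ and a cube which has $w+e_1$ as a vertex and lies in the half-space $y_1\ge w_1+1$. By \eqref{3-6}, the volume of this cube can be chosen in $[1,6]$ so that the resulting compact polyhedron $Y$ has volume exactly $x$.

The set $Y$ is a tree with disjoint convex polytopes attached at some of its leaves. It is therefore collapsible, and its regular neighbourhoods are polyhedral balls \cite[Chapter 3]{RS}. Let $Y'$ be such a neighbourhood, and put
$$E:=(x/|Y'|)^{1/d}\,Y' .$$
Then $E$ is a polyhedral ball of volume $x$. As $Y'$ shrinks to $Y$, the dilation factor tends to $1$. So we may choose $Y'$ in such a way that $E$ and $Y$ differ only within distance $\varepsilon/2$ of the boundary of $Y$, where we may assume $\varepsilon<1$. In particular $E$ has diameter $O(R)$, which proves (i).

The sets $E$ and $E_0$ agree outside the $\varepsilon$-neighbourhood of $\Sigma$ and a ball of bounded radius about $w$. By Lemma \ref{lem-tri}, every copy $\Lambda'$ has $O(1)$ points in this exceptional set. Hence
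$$\#(E\cap\Lambda')=\sum_{S\in\mathcal S(\Lambda')}X_S+O(1),$$
and (ii) follows from \eqref{3-5}. \qed

\medskip
A polyhedral ball in the plane is a simple polygon, so Corollary \ref{cor-1} is the case $\Lambda=\Z^2$.

\section{Applications: coverings and dilations}

\subsection{Regions that always cover $n$ lattice points}
Steinhaus asked for a planar set meeting every copy of $\Z^2$ in exactly one point. Jackson and Mauldin \cite{JM} constructed such a set. Croft \cite{Cr} and Beck \cite{Be89} had shown that it cannot be both bounded and measurable; see Kolountzakis and Wolff \cite{KW} for stronger restrictions and for higher dimensions.

One may relax the requirement and ask for at least $n$ points in every position, or for at most $n$. By averaging, the area must be at least $n$ in the first case and at most $n$ in the second. The question is how closely these bounds can be approached.

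For a disc the loss is at least $cn^{1/4}$. Indeed, if a periodic function of mean zero is bounded on one side by $M$, then all its Fourier coefficients are at most $M$ in modulus, so the argument for \eqref{1-2} applies. Simple polygons do better.

\begin{cor}
For every large integer $n$ there are simple polygons $E^+$ and $E^-$ with
$$|E^+|\le n+Cn^{1/6}(\log n)^2,\qquad|E^-|\ge n-Cn^{1/6}(\log n)^2,$$
such that every congruent copy of $E^+$ contains at least $n$ points of $\Z^2$, and every congruent copy of $E^-$ contains at most $n$.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor-1} with $x=n\pm2C_0n^{1/6}(\log n)^2$, where $C_0$ is the constant in \eqref{1-3}.
\end{proof}

\subsection{The role of dilations}
For a set $E$ of finite measure and $\rho\in O(d)$, put
$$V(E,\rho):=\sum_{\xi\in\Lambda^*\setminus\{0\}}|\widehat{\one_E}(\rho\xi)|^2 .$$
By Parseval's identity, this is the mean square of $\#(E\cap(\rho\Lambda+y_0))-|E|$ over the translations $y_0$ \cite{Ke}. In particular $V(E,\rho)\le\Delta(E)^2$.

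Averaging over dilations, as in \cite{Be87,Mon}, leads to a lower bound that holds for all shapes. The argument uses only standard tools, and we include it for comparison with Theorem \ref{main}.

\begin{prop}\label{prop-4}
For every measurable set $E\subset\R^d$ with $1\le|E|=x<\infty$,
\begin{equation}\label{4-1}
\int_1^2\int_{O(d)}V(tE,\rho)\,d\rho\,dt\ge c\,x^{\frac{d-1}d},
\end{equation}
where $d\rho$ is the Haar probability measure.
\end{prop}

\begin{proof}
In polar coordinates, the term of a given $\xi$ contributes at least
$$c\|\xi\|^{-d}\int_{\|\xi\|\le\|\eta\|\le2\|\xi\|}|\widehat{\one_E}(\eta)|^2\,d\eta .$$
There is $r_0=r_0(\Lambda)$ such that, whenever $\|\eta\|\ge r_0$, at least $c\|\eta\|^d$ points $\xi\in\Lambda^*$ satisfy $\|\eta\|/2\le\|\xi\|\le\|\eta\|$. So the left side of \eqref{4-1} is at least $cI$, where
$$I:=\int_{\|\eta\|\ge r_0}|\widehat{\one_E}(\eta)|^2\,d\eta .$$

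Fix a real Schwartz function $\varphi$ with $0\le\widehat\varphi\le1$ and $\widehat\varphi(\eta)=1$ for $\|\eta\|\le r_0$. The function $g:=\one_E*\varphi$ tends to zero at infinity and satisfies $\|\nabla g\|\le C$. By Plancherel's theorem $\int|g-\one_E|^2\le I$. Hence the set $Z:=\{|g-\one_E|\ge1/4\}$ has measure at most $16I$.

Let $h:=\min\{1,\max\{0,2g-\frac12\}\}$. This is a Lipschitz function with compact support. Outside $Z$ we have $h=\one_E$ and $\nabla h=0$. The Gagliardo--Nirenberg inequality gives
$$(x-16I)_+^{\frac{d-1}d}\le\|h\|_{L^{d/(d-1)}}\le C\int\|\nabla h\|\le CI .$$
Thus either $I\ge x/32$ or $I\ge cx^{(d-1)/d}$, and \eqref{4-1} follows.
\end{proof}

For the polyhedron $E$ of Theorem \ref{main}, on the other hand,
$$\sup_{\rho\in O(d)}V(E,\rho)\le C\,x^{\frac{d-1}{d+1}}(\log x)^4 .$$
So for every rational lattice in dimension two or three, the average over dilations in \eqref{4-1} cannot be omitted. Without it the inequality fails by a power of $x$, even if the average over rotations is replaced by a supremum.

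\end{document}
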